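\documentclass[twoside,11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newcommand{\dem}{\noindent\underline{Proof}: }
\newcommand{\cq}{\hfill$\Box$\medskip}
\def\E{{\bf E}}
\def\V{{\bf V}}
\def\1{{\bf 1}}
\def\MM{{\cal M}}
\def\CC{{\cal C}}
\def\GG{{\cal G}}
\def\ep{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{Lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{On a Markov chain game with correlated information}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two players repeat a finite zero-sum game whose payoff depends on a Markov chain. Nobody controls the chain, each player observes one of its two components, and actions are public. If the components are independent, the value is known to converge as the horizon grows. We show that an arbitrarily weak correlation can destroy this convergence, and that the limit, when it exists, cannot be approximated by any algorithm. For independent components we obtain the rate $n^{-1/4}$, which makes the limit computable.
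\end{abstract}

\medskip\noindent
{\bf \underline{Key words}:} Incomplete information, Markov chain games, limit value, Mertens conjecture, undecidability.

\medskip\noindent
{\bf \underline{MSC Subject classifications}:} 91A05, 91A15, 91A27, 60J10, 03D35.

\bigskip

This paper is about a long zero-sum game in which two players receive private information on an environment that neither of them can influence. The data are
\begin{itemize}
\item[(i)] finite sets of states $\Omega$, $\Omega'$ and finite sets of actions $U$, $V$,
\item[(ii)] a payoff $g:\Omega\times\Omega'\times U\times V\to\mathbb R$,
\item[(iii)] a Markov chain $(\omega_t,\omega'_t)_{t\ge1}$ on $\Omega\times\Omega'$, with initial law $\pi$ and transition matrix $P$.
\end{itemize}
At stage $t$, Player 1 is told $\omega_t$ and Player 2 is told $\omega'_t$. They simultaneously choose $u_t\in U$ and $v_t\in V$, and these actions are announced. Player 2 pays $g(\omega_t,\omega'_t,u_t,v_t)$ to Player 1; as usual, this amount is not announced. We write $\V_n$ for the value of the $n$-stage game with average payoff and $\V_\lambda$ for the value of the $\lambda$-discounted game. The game has a {\it limit value} if $\V_n$ and $\V_\lambda$ have a common limit as $n\to\infty$ and $\lambda\to0$.

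When the states do not move, the limit value exists by the theorems of Aumann and Maschler \cite{AM} and of Mertens and Zamir \cite{MZ}. It is governed by the way the players release their information. For one informed player in continuous time, Cardaliaguet and Rainer \cite{CR} express the value as an optimum over martingales of beliefs, and they ask for the counterpart of this description when both players are informed. For fixed states such a counterpart is given in \cite{GRa}. For moving states, the limit value was obtained by Renault \cite{Re} when one player is informed (see also Neyman \cite{Ne}), and by Gensbittel and Renault \cite{GR} when both are, provided that $(\omega_t)$ and $(\omega'_t)$ are {\it independent}. Independence is also assumed in the two-sided continuous-time models of \cite{CRRV,GG}, and the treatment of correlated chains is listed as an open question in \cite{GG}.

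That the above game always has a limit value is a case of a conjecture of Mertens \cite{Me} on general repeated games. Ziliotto \cite{Z} disproved the general conjecture. In his example, as in the example of Vigeral \cite{Vi} with compact action sets, the oscillations are produced by players who steer the state. The classes of games for which the conjecture survives are discussed in \cite{Z2}.

Our main result is that the conjecture fails without any control of the state and with perfect monitoring of the actions. We build a game with rational data for which
$$
\liminf_{n\to\infty}\V_n=\liminf_{\lambda\to0}\V_\lambda=-1,\qquad
\limsup_{n\to\infty}\V_n=\limsup_{\lambda\to0}\V_\lambda=1 .
$$
In this game each of the two components is a Markov chain, their initial states are independent, and $P$ is as close as we wish to the product of their transition matrices. The same construction turns any Turing machine into a game whose limit value is $1$ if the machine halts and $-1$ otherwise. So, for correlated chains, no variational formula or functional equation can give an effective description of the long-run value. Undecidability was known for partially observed problems with a controlled state \cite{MHC}.

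The mechanism is the following. The players play matching pennies, and each of them has to keep a fixed sign from becoming known to his opponent. Because of the correlation, a player who changes side leaks a little information on this sign. He can reduce the leak by pausing for $\ell$ stages and by adding a suitable noise to his later actions. The equations which this noise has to satisfy follow the computation of a Turing machine on $\ell$ cells, and the leak which cannot be removed is of order $2^{-T(\ell)-O(\ell)}$, where $T(\ell)$ is the running time. In the $n$-stage game, the reaction time of a player is therefore roughly the length $\ell$ at which $T(\ell)$ reaches $\log n$. The player who reacts much faster wins. It remains to give the players two machines whose running times overtake each other infinitely often.

Section 2 contains the construction and derives the two results from one estimate, which is proved in section 3. In section 4 we return to independent chains and show that there, by contrast, $\V_n$ converges at rate $n^{-1/4}$ with a computable constant. Some questions are collected in section 5.

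\section{Notations and general results}

{\bf Notations:} A {\it sign} is an element of $\{-1,1\}$. A random sign is determined in law by its mean, and it is {\it fair} if this mean is $0$. The set of probabilities on a finite set $I$ is $\Delta(I)$. We set $2^{-\infty}=0$. The letter $C$ stands for constants which may change from line to line.

A strategy chooses a mixed action at each stage, as a function of the player's own observations so far and of the past actions. For a strategy $\sigma$ of Player 1 and a strategy $\tau$ of Player 2, with $g_t$ the payoff at stage $t$, we set
$$
J_n(\sigma,\tau)=\E\Big[\frac1n\sum_{t=1}^n g_t\Big],\qquad
J_\lambda(\sigma,\tau)=\E\Big[\sum_{t\ge1}\lambda(1-\lambda)^{t-1}g_t\Big].
$$
The values of these payoffs are $\V_n$ and $\V_\lambda$. We have
\begin{equation}\label{abel}
J_\lambda=\sum_{n\ge1}\lambda^2n(1-\lambda)^{n-1}J_n .
\end{equation}
The weights in (\ref{abel}) form a probability on the integers. Under it, the mean of $n$ is at most $2/\lambda$ and the mean of $1/n$ is $\lambda$.

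The next result is used in section 4 only. The operators ${\rm Cav}_p$ and ${\rm Vex}_q$ are the concave envelope in $p$ and the convex envelope in $q$.

\begin{thm}[Mertens--Zamir \cite{MZ,MZ2}]\label{thMZ}
For any continuous function $H$ on $\Delta(I)\times\Delta(J)$ there is a continuous function $W$, with $\|W\|_\infty\le\|H\|_\infty$, such that
$$
W={\rm Cav}_p\min\{H,W\}={\rm Vex}_q\max\{H,W\}.
$$
\end{thm}

By a {\it machine} $\MM$ we mean a deterministic one-tape Turing machine which is run, for each $\ell\ge1$, on a blank tape of exactly $\ell$ cells. The first and the last cell carry permanent flags. The head starts on the first cell and never leaves the tape. We denote by $T(\ell)\in\{0,1,\dots,\infty\}$ the number of steps before it halts.

A configuration is a word of length $\ell$ over a finite alphabet $S$ independent of $\ell$. Each letter records the content of a cell, its flags, and the internal state if the head is there. Let $\CC_\ell\subset S^\ell$ be the set of configurations. A halting configuration has no successor. Any other configuration $\xi$ has exactly one successor $w$, and we write $\xi\to w$. We need two elementary facts.
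\begin{itemize}
\item[(M1)] Finite automata recognize the set of initial configurations, the set of non-halting configurations, and the set of words $(\xi_1,w_1)\dots(\xi_\ell,w_\ell)$ such that $\xi\to w$. Indeed one step only changes the tape next to the head.
\item[(M2)] A proper suffix of a configuration is not a configuration, since it lacks the flag of the first cell.
\end{itemize}

\section{Non-existence of the limit value}

Here are our two main results.

\begin{thm}\label{main}
There are finite sets $\Omega,\Omega',U,V$, an integer-valued payoff $g$ and rational transition matrices $M$ on $\Omega$ and $M'$ on $\Omega'$ with the following property. For any $\eta>0$ there is a rational transition matrix $P$ such that, for $\pi$ uniform on $\Omega\times\Omega'$,
\begin{itemize}
\item[(i)] $(\omega_t)$ and $(\omega'_t)$ are Markov chains with matrices $M$ and $M'$,
\item[(ii)] $(1-\eta)\,M\otimes M'\le P\le(1+\eta)\,M\otimes M'$ entrywise,
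\item[(iii)] $\liminf\V_n=\liminf\V_\lambda=-1$ and $\limsup\V_n=\limsup\V_\lambda=1$.
\end{itemize}
\end{thm}

\begin{thm}\label{undec}
There is an algorithm which transforms any Turing machine ${\cal T}$ into a game with rational data having a limit value, equal to $1$ if ${\cal T}$ halts on the empty input and to $-1$ otherwise. Hence no algorithm approximates the limit value with an error less than $1$. It is also undecidable whether a game with rational data has a limit value.
\end{thm}

Both come from a game $\Gamma(\MM,\MM')$ attached to a pair of machines, which we now build.

\subsection{A linear system attached to a machine}

Fix a machine $\MM$ and $\ell\ge1$, and let $\xi^0,\xi^1,\dots$ be its run on $\ell$ cells. For $\gamma=(\gamma_1,\dots,\gamma_\ell)$ with $\gamma_i\in\{-1,1\}^S$, and for $\xi\in S^\ell$, we set
$$
\chi_\xi(\gamma)=\prod_{i=1}^\ell\gamma_i(\xi_i).
$$
If $\gamma$ is uniformly distributed, the constant $1$ and the functions $\chi_\xi$ are orthonormal. For $w\in S^\ell$ we define
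\begin{equation}\label{deff}
f(w,\gamma)=2^{-\ell}\1_{\{w=\xi^0\}}+\frac12\sum_{\xi:\ \xi\to w}\chi_\xi(\gamma)
-\1_{\{w\in\CC_\ell,\ w\ {\rm non\mbox{-}halting}\}}\,\chi_w(\gamma).
\end{equation}
We also introduce two families of weights. Let $h(w)=2^{-n}$ if $w$ is a configuration from which $\MM$ halts after exactly $n$ steps, and $h(w)=0$ for all other words. Let
$$
\kappa(\xi)=2^{-\ell}\sum_{0\le n<T(\ell)}2^{-n}\1_{\{\xi^n=\xi\}},\qquad\mbox{so that}\qquad
\sum_{\xi\in\CC_\ell}\kappa(\xi)\le2^{1-\ell}.
$$
The weights $h$ will serve to detect a leak, and the weights $\kappa$ to cancel it.

\begin{Lemma}\label{linear}
\begin{itemize}
\item[(i)] For every $\gamma$, $\ \sum_{w\in S^\ell}h(w)f(w,\gamma)=2^{-\ell-T(\ell)}$.
\item[(ii)] For every $w\in S^\ell$, if $\gamma$ is uniformly distributed,
$$
0\le\E\Big[\Big(1+\sum_{\xi\in\CC_\ell}\kappa(\xi)\chi_\xi(\gamma)\Big)f(w,\gamma)\Big]\le2^{-\ell-T(\ell)}.
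$$
\item[(iii)] One can compute from $\MM$ an integer $m$, a row vector $\phi$, a column vector $\psi$ and $m\times m$ matrices $A(\cdot,\cdot)$, all rational and independent of $\ell$, such that
$$
f(w,\gamma)=\phi\,A(w_1,\gamma_1)\cdots A(w_\ell,\gamma_\ell)\,\psi .
$$
\end{itemize}
\end{Lemma}

\dem In the sum (i) the constant term is $2^{-\ell}h(\xi^0)=2^{-\ell-T(\ell)}$. Only non-halting configurations $\xi$ contribute a term in $\chi_\xi$. If $\xi\to w$, its coefficient is $\frac12h(w)-h(\xi)=0$.

By orthonormality, the expectation in (ii) equals
$$
2^{-\ell}\Big(\1_{\{w=\xi^0\}}+\sum_{0\le n<T(\ell)}\big(2^{-n-1}\1_{\{\xi^{n+1}=w\}}-2^{-n}\1_{\{\xi^n=w\}}\big)\Big).
$$
The sum telescopes. The result is $2^{-\ell-T(\ell)}$ if the run halts at $w$, and $0$ otherwise.

For (iii), the automaton given by (M1) provides vectors and matrices with entries in $\{0,1\}$ such that $\1_{\{\xi\to w\}}=\phi\,B(\xi_1,w_1)\cdots B(\xi_\ell,w_\ell)\,\psi$. Then
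$$
\sum_{\xi:\ \xi\to w}\chi_\xi(\gamma)=\phi\ \prod_{i=1}^\ell\Big(\sum_{a\in S}\gamma_i(a)B(a,w_i)\Big)\ \psi .
$$
For the first term of (\ref{deff}) we multiply the matrices of the corresponding automaton by $\frac12$, and for the third one by $\gamma_i(w_i)$. Block diagonal matrices give the linear combination of the three terms.
\cq

\subsection{Construction of the game}

We first attach to $\MM$ a random process, called a {\it channel}, which sends signals to an {\it owner} and to an {\it observer}. Its {\it secret} $\theta$ is a fair sign, drawn once and shown to nobody. At each stage $t$ the {\it fresh variables}
$$
\alpha_t,\beta_t\in\{-1,1\},\qquad\gamma_t\in\{-1,1\}^S,\qquad\mu_t,\ep_t\in\{0,1\},\qquad w_t\in S
$$
are drawn uniformly, independently of each other and of the past. Then a sign $b_t$ and a row vector $z_t$ of $m$ signs are drawn. At stage $1$ these $m+1$ signs are fair and independent of everything else. At a stage $t\ge2$, given the past and the fresh variables, they are independent, with the following means, where $A_t=A(w_t,\gamma_t)$:
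\begin{equation}\label{dyn}
\begin{array}{c|cc}
 & \mbox{mean of }b_t & \mbox{mean of }z_t\\ \hline
\mu_t=0 & 0 & c\,z_{t-1}A_t\\
\mu_t=1 & \quad c\,\theta^{\ep_t}\beta_t\,z_{t-1}A_t\psi\quad & c\,\alpha_t\phi
\end{array}
\end{equation}
Here $c\in(0,1]$ is a rational number, small enough for all these means to lie in $[-1,1]$. Realizing signed matrix products by a random system, at the price of a geometric factor, is a classical idea for probabilistic automata \cite{Tu}.

At stage $t$ the owner sees $(\alpha_t,\beta_t,\gamma_t)$ and the observer sees $(\mu_t,\ep_t,w_t,b_t)$. We say that $(s,t)$ is an {\it episode} if $2\le s<t$, $\mu_s=\mu_t=1$, and $\mu$ vanishes strictly between $s$ and $t$. The next lemma allows us to forget the vectors $z_t$.

\begin{Lemma}\label{channel}
Given $\theta$ and the fresh variables of all stages, the signs $b_1,b_2,\dots$ are independent. If $(s,t)$ is an episode, the mean of $b_t$ is
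\begin{equation}\label{mean}
\bar b_t=c^{\,t-s+1}\,\theta^{\ep_t}\,\alpha_s\,\beta_t\,f\big(w_{s+1}\dots w_t,\ \gamma_{s+1},\dots,\gamma_t\big).
\end{equation}
If no episode ends at $t$, its mean is $\bar b_t=0$.
\end{Lemma}

\dem At each stage $s\ge2$ with $\mu_s=1$, the vector $z_s$ is drawn without reference to $z_{s-1}$ or $b_s$. The piece $z_s,\dots,z_{t-1}$ which runs until the next such stage $t$ is used by $b_t$ and by no other sign $b$. This gives the independence. By (\ref{dyn}), the mean of $z_{t-1}$ is $c^{\,t-s}\alpha_s\phi A_{s+1}\cdots A_{t-1}$, and (\ref{mean}) follows from Lemma \ref{linear}(iii). The initial piece has mean zero because $z_1$ has.
\cq

Let now $\MM$ and $\MM'$ be two machines. The game $\Gamma(\MM,\MM')$ uses two independent channels with the same $c$. Player 1 owns the channel of $\MM$ and observes that of $\MM'$, and conversely for Player 2. Objects attached to $\MM'$ and to its channel carry a prime.

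An action of Player 1 consists of a {\it side} $x\in\{-1,1\}$, a {\it report} $r\in\{-1,1\}$ and a {\it guess} $y\in\{-1,0,1\}$. His report at stage $t$ is {\it correct} if $(x_t,r_t)=(1,\alpha_t)$ or $(x_t,r_t)=(-1,\beta_t)$. We set $e_t=0$ in this case and $e_t=1$ otherwise. The action $(x'_t,r'_t,y'_t)$ of Player 2 and the indicator $e'_t$ are defined in the same way, from $\alpha'_t$ and $\beta'_t$. The payoff is
\begin{equation}\label{payoff}
g_t=x_tx'_t+64\,(e'_t-e_t)+2\,(y_t\theta'-y'_t\theta).
\end{equation}

\begin{Lemma}\label{format}
The values $\V_n$ and $\V_\lambda$ of $\Gamma(\MM,\MM')$ lie in $[-1,1]$. They are the values of a game of the form described in the introduction, with rational data and $\pi$ uniform. In that game only $P$ depends on $c$, assertion (i) of Theorem \ref{main} holds, and assertion (ii) holds if $c$ is small enough.
\end{Lemma}

\dem Suppose that Player 2 always plays $(1,\alpha'_t,0)$. He never uses the signs $\beta'_t$. By (\ref{mean}), the $b'_t$ are then independent fair signs, independent of $\theta'$ and of the other signals of Player 1. So $\E[y_t\theta']=0$ and $\E[g_t]\le1$. The lower bound is symmetric.

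It remains to dispose of the vector of signs $Z_t=(\theta,\theta',z_t,z'_t)$, which nobody sees. Let $\rho_t$ be a vector of independent fair signs of the same length, independent of the channels. Its first two coordinates are drawn once and for all, and the others are drawn anew at each stage. Let $\omega_t$ consist of the signals of Player 1 and of $\rho_t$. Let $\omega'_t$ consist of the signals of Player 2 and of the coordinatewise product $\rho_tZ_t$. The pair $(\omega_t,\omega'_t)$ determines $Z_t$. Hence it is a Markov chain, with rational transitions and uniform initial law, and $g_t$ is a function of this pair and of the actions.

Each of the processes $(\rho_t)$ and $(\rho_tZ_t)$ is by itself independent of the channels. So, if one player ignores his additional vector, that of his opponent is only a private randomization. Each player therefore still guarantees the value of $\Gamma(\MM,\MM')$, and the values are unchanged.

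Given the past of both components, the moving part of $\omega_t$ is uniform, because the mean of $b'_t$ is either zero or has the factor $\beta'_t$, which is not part of $\omega_t$. The same holds for $\omega'_t$. This is assertion (i), where $M$ and $M'$ keep two coordinates fixed and redraw the others uniformly. Finally, each entry of $P$ is the corresponding entry of $M\otimes M'$ multiplied by $m+m'+2$ factors $1\pm a$, where $a$ is one of the means in (\ref{dyn}). These means are $O(c)$, which gives (ii).
\cq

\subsection{Proof of Theorems \ref{main} and \ref{undec}}

The two theorems follow from the next estimate, whose proof is postponed to section 3.

\begin{prop}\label{key}
There is a constant $C$, depending only on $\MM$, $\MM'$ and $c$, with the following property. Let $1\le k\le d$ be integers, set
$$
T_*=\inf_{\ell>k}T(\ell),\qquad R=d+\max_{\ell\le2d}T'(\ell),
$$
and assume that $R<\infty$. Then Player 1 has a strategy $\sigma$ in $\Gamma(\MM,\MM')$ such that, for all $\tau$ and all $n\ge1$,
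\begin{equation}\label{estim}
J_n(\sigma,\tau)\ \ge\ 1-C\Big(\frac kd+2^{-k}+n\,2^{-T_*}+\frac{2^{CR}}n\Big).
\end{equation}
The same holds for Player 2 and the payoff $-J_n$, with $T$ and $T'$ exchanged.
\end{prop}

Since $\sigma$ does not depend on $n$, formula (\ref{abel}) shows that $J_\lambda$ satisfies (\ref{estim}) with $n$ replaced by $1/\lambda$ and a larger $C$. All the limits below therefore hold for $\V_\lambda$ as well.

\medskip\noindent\underline{Proof of Theorem \ref{main}}: Let $k_j=2^{2^j}$, so that $k_{j+1}=k_j^2$. Let $\nu(\ell)$ be the largest $k_j\le\ell$ with $j$ even, and $\nu'(\ell)$ the largest one with $j$ odd; we take $1$ if there is none. The machine $\MM$ computes $\nu(\ell)$, runs a binary counter with $\nu(\ell)$ digits through all its values, and halts. The machine $\MM'$ does the same with $\nu'(\ell)$. With a bounded number of tracks on the tape this fits in $\ell$ cells, and
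\begin{equation}\label{times}
2^{\nu(\ell)}\le T(\ell)\le C\ell^C2^{\nu(\ell)},\qquad
2^{\nu'(\ell)}\le T'(\ell)\le C\ell^C2^{\nu'(\ell)} .
\end{equation}
For $j$ large and even, we apply Proposition \ref{key} with
$$
k=k_j,\qquad d=k^2/4,\qquad n=2^{2^{k-1}} .
$$
For $\ell>k$ we have $\nu(\ell)\ge k$, so that $T_*\ge2^k$ and $n2^{-T_*}\le1/n$. For $\ell\le2d<k_{j+1}$ we have $\nu'(\ell)\le k_{j-1}=\sqrt k$. Hence $R\le Ck^C2^{\sqrt k}=o(2^k)$ and $2^{CR}/n\to0$. Thus $\V_n\to1$ along these horizons. For $j$ odd, the same choice of $k,d,n$ for Player 2 gives $\V_n\to-1$. We conclude by Lemma \ref{format}.
\cq

\begin{rem}{\rm For $c=0$ the two components are independent and all the values are $0$. For every admissible $c>0$, however small, each point of $[-1,1]$ is a limit point of $(\V_n)$, since $\V_{n+1}-\V_n\to0$.}
\end{rem}

\noindent\underline{Proof of Theorem \ref{undec}}: On $\ell$ cells, let $\MM$ simulate the first $\ell$ steps of ${\cal T}$. If ${\cal T}$ has halted by then, $\MM$ enters an infinite loop; otherwise $\MM$ halts. Let $\MM'$ run a binary counter with $\ell$ digits and halt, so that $2^\ell\le T'(\ell)<\infty$. The game given by Lemma \ref{format} can be computed from ${\cal T}$.

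If ${\cal T}$ halts, then $T_*=\infty$ for $k$ large. We take $d=k^2$ in (\ref{estim}) and let $n\to\infty$, then $k\to\infty$. This gives $\V_n\to1$.

If ${\cal T}$ does not halt, then $T(\ell)\le C\ell^C$ for all $\ell$. We use the estimate for Player 2 with $k=\lceil\log_2(2\log_2n)\rceil$ and $d=k^2$. Its third error term is at most $n2^{-2^k}\le1/n$. Its fourth one is at most $2^{Ck^C}/n$, which tends to $0$. So $\V_n\to-1$.

For the last assertion, let both machines begin by simulating $\ell$ steps of ${\cal T}$. If ${\cal T}$ has halted, they continue as in the proof of Theorem \ref{main}. If not, $\MM$ halts and $\MM'$ runs a counter with $\ell$ digits. When ${\cal T}$ does not halt, the limit value is $-1$ as above. When it halts, the running times are finite and satisfy (\ref{times}) for large $\ell$, so there is no limit value.
\cq

\section{Analysis of the game $\Gamma(\MM,\MM')$}

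We now prove Proposition \ref{key}. After describing the strategy of Player 1, we show that it reveals almost nothing on $\theta$. We then show that Player 2 either changes side rarely, or makes many incorrect reports, or reveals $\theta'$.

\subsection{Construction of a strategy}

{\bf Sides.} The stages are divided into consecutive {\it cycles} of length $d$. Let $\bar x_j$ be the average of $x'_t$ over the $j$-th cycle. Player 1 plays the side $1$ in the first cycle and the side ${\rm sgn}(\bar x_j)$ throughout cycle $j+1$, with ${\rm sgn}(0)=1$.

\medskip\noindent{\bf Reports.} The first $k$ stages of each cycle are {\it silent}: he reports $r_t=1$. At another stage, if $x_t=1$, he reports $r_t=\alpha_t$. If $x_t=-1$, he uses a random word $\xi_t$, drawn independently of everything else. The probability of the empty word is proportional to $1$, and that of $\xi\in\CC_\ell$, for $k<\ell\le t$, is proportional to $\kappa(\xi)$. If $\xi_t$ has length $\ell$, he reports
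$$
r_t=\beta_t\,\chi_t,\qquad\mbox{where}\quad\chi_t=\chi_{\xi_t}(\gamma_{t-\ell+1},\dots,\gamma_t),
$$
with $\chi_t=1$ for the empty word. The word is nonempty with probability at most $\sum_{\ell>k}2^{1-\ell}=2^{1-k}$. Hence
\begin{equation}\label{own}
\E\Big[\sum_{t\le n}e_t\Big]\le k\Big(\frac nd+1\Big)+n\,2^{1-k}.
\end{equation}

\noindent{\bf Guesses.} For $1\le\ell\le2d$ let $\delta_\ell=c^{\ell+1}|S'|^{-\ell}\,2^{-2\ell-2-T'(\ell)}$. For $i\in\{0,1\}$ and $t\ge\ell+2$ we set
$$
X^{\ell,i}_t=\delta_\ell^{-1}\;r'_{t-\ell}\,r'_t\,b'_t\;h'(w'_{t-\ell+1}\dots w'_t)
$$
if $(t-\ell,t)$ is an episode of the second channel, $\ep'_t=i$ and $(x'_{t-\ell},x'_t)=(1,-1)$. In all other cases $X^{\ell,i}_t=0$. Player 1 knows $Y^{\ell,i}_t=\sum_{s=\ell+2}^tX^{\ell,i}_s$ at the end of stage $t$. Let
$$
B=\max_{\ell\le2d}\delta_\ell^{-1},\qquad a=18d^4B^2,\qquad N=\lceil a\ln(48ad^3)\rceil .
$$
Note that $d\le N\le2^{CR}$. We define the stopping time
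$$
\zeta=\inf\big\{t\ge N\ :\ Y^{\ell,0}_t>2t/d\ \mbox{ for some }\ell\le2d\big\}.
$$
Player 1 guesses $y_t=0$ for $t\le\zeta$. For all $t>\zeta$ he guesses $y_t={\rm sgn}(Y^{\ell,1}_\zeta)$, where $\ell$ is the smallest index for which $Y^{\ell,0}_\zeta>2\zeta/d$.

This defines $\sigma$. From now on a strategy $\tau$ of Player 2 is fixed.

\subsection{The information revealed by Player 1}

\begin{Lemma}\label{secret}
For every $t$, $\ \E[y'_t\theta]\le t\,2^{-T_*}$.
\end{Lemma}

\dem We condition throughout on the second channel and on the private randomization of Player 2. They are independent of the first channel and of the words $\xi_t$. Let $O_t=(\mu_t,\ep_t,w_t,r_t,b_t)$. By induction, $x_t$ and $y_t$ are functions of $O_1,\dots,O_{t-1}$, and the action of Player 2 at stage $t$ is a function of $O_1,\dots,O_t$.

Given $\theta$ and $O_1,\dots,O_{t-1}$, the variables $\mu_t,\ep_t,w_t,r_t$ are independent and uniform, except that $r_t=1$ at a silent stage. Indeed any other report has the new fair sign $\alpha_t$ or $\beta_t$ as a factor. Let $\GG_t$ be the $\sigma$-field generated by $\theta$, $O_1,\dots,O_{t-1}$ and these four variables. We claim that
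\begin{equation}\label{claim}
\big|\E[b_t\,|\,\GG_t]\big|\le2^{-T_*}.
\end{equation}
Assume this for a moment. Then the conditional law of $O_t$, given $\theta$ and $O_1,\dots,O_{t-1}$, is within $2^{-T_*}/2$ in total variation of a law which depends only on $t$. Coupling stage by stage, we see that the laws of $(O_1,\dots,O_t)$ given $\theta=1$ and given $\theta=-1$ are within $t2^{-T_*}$ of each other. Since $|y'_t|\le1$, the lemma follows.

\medskip{\it Proof of (\ref{claim}):} The variables which generate $\GG_t$ are functions of $\theta$, the fresh variables, the words $\xi_s$ and $b_1,\dots,b_{t-1}$. So $\E[b_t|\GG_t]=\E[\bar b_t|\GG_t]$ by Lemma \ref{channel}. It is enough to consider an atom of $\GG_t$ on which some $(s,t)$ is an episode. We set $\ell=t-s$, $w=w_{s+1}\dots w_t$ and $\gamma=(\gamma_{s+1},\dots,\gamma_t)$. The word $w$ and the sides $x_1,\dots,x_t$ are constant on the atom.

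The sign $\alpha_s$ can enter $\GG_t$ only through $r_s$, and $\beta_t$ only through $r_t$. If one of them was not used in the corresponding report, it is still fair and independent of the other factors of (\ref{mean}). Then $\E[\bar b_t|\GG_t]=0$.

In the remaining case $s$ and $t$ are not silent, $x_s=1$ and $x_t=-1$. These stages belong to different cycles, so $k$ silent stages separate them and $\ell>k$. Since $\alpha_s=r_s$ and $\beta_t=r_t\chi_t$, we have
$$
\bar b_t=\pm\,c^{\ell+1}\chi_t\,f(w,\gamma),
$$
with a sign which is constant on the atom. Let us also condition on all the variables of stages $1,\dots,s$. Whatever the value of $(\gamma,\xi_t)$, the observed values of $O_{s+1},\dots,O_{t-1}$ and of $\mu_t,\ep_t,w_t,r_t$ have the same conditional probability. Indeed $b_{s+1},\dots,b_{t-1}$ are independent fair signs, and each report which is not silent has its own fair factor. By Bayes' rule, $(\gamma,\xi_t)$ keeps its prior law under our conditioning.

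Now $f(w,\cdot)$ is a linear combination of $1$ and of the $\chi_\xi$ with $\xi\in\CC_\ell$. If $\xi_t$ is nonempty and shorter than $\ell$, then $\chi_t$ is a nonempty product of coordinates of $\gamma_{s+2},\dots,\gamma_t$, so it is orthogonal to $f(w,\cdot)$. If $\xi_t$ is longer than $\ell$, then $\chi_t$ is a known sign times $\chi_{\xi}(\gamma)$, where $\xi$ is a proper suffix of $\xi_t$. By (M2), it is again orthogonal to $f(w,\cdot)$. Only the empty word and the words of length $\ell$ are left. Their contribution to the mean of $\chi_tf(w,\gamma)$ is the expectation in Lemma \ref{linear}(ii), divided by a normalizing constant which is at least $1$. As $\ell>k$, it lies between $0$ and $2^{-T_*}$. This proves (\ref{claim}).
\cq

\subsection{The information revealed by Player 2}

On the same probability space we consider the {\it auxiliary play}, in which Player 1 chooses his sides and reports as in $\sigma$ but always guesses $0$. It agrees with the true play up to stage $\zeta$ included, and in particular $\zeta$ is the same in both. In the auxiliary play we set
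$$
D^\ell_t=\sum_{s=\ell+2}^t\1_{\{x'_{s-\ell}=1,\ x'_s=-1\}}\,(-1)^{e'_{s-\ell}+e'_s}.
$$

\begin{Lemma}\label{test}
There is an event $G$, of probability at least $1-1/d$, on which the auxiliary play satisfies
$$
\big|Y^{\ell,i}_t-(\theta')^iD^\ell_t\big|\le t/d\qquad\forall t\ge N,\ \ell\le2d,\ i\in\{0,1\}.
$$
\end{Lemma}

\dem Let $\GG$ be generated by the first channel, the private randomizations of both players, $\theta'$ and the whole sequence $(\alpha'_t,\beta'_t,\gamma'_t)$. In the auxiliary play nobody uses $\mu',\ep',w',b'$, so all the actions are $\GG$-measurable.

Given $\GG$, the event that $(t-\ell,t)$ is an episode with $\ep'_t=i$ has probability $2^{-\ell-2}$, and the word $w'_{t-\ell+1}\dots w'_t$ is uniform and independent of it. Formula (\ref{mean}), Lemma \ref{linear}(i) and the choice of $\delta_\ell$ give
$$
\E\big[X^{\ell,i}_t\,\big|\,\GG\big]=(\theta')^i\,\1_{\{x'_{t-\ell}=1,\ x'_t=-1\}}\,(r'_{t-\ell}\alpha'_{t-\ell})(r'_t\beta'_t).
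$$
Therefore $\E[Y^{\ell,i}_t|\GG]=(\theta')^iD^\ell_t$.

By Lemma \ref{channel} we may regard each $b'_t$ as drawn from its mean by a separate lottery. Given $\GG$, the variable $X^{\ell,i}_t$ depends only on that lottery and on $\mu',\ep',w'$ at stages $t-\ell,\dots,t$. So the terms of $Y^{\ell,i}_t$ whose indices lie in one residue class modulo $\ell+1$ are conditionally independent. There are at most $t$ of them and they lie in $[-B,B]$. By Hoeffding's inequality, their sum deviates from its conditional mean by more than $t/(3d^2)$ with probability at most $2e^{-t/a}$. There are at most $3d$ classes, $2d$ values of $\ell$ and two values of $i$. Hence the assertion fails with probability at most
$$
24d^2\sum_{t\ge N}e^{-t/a}\le48d^2a\,e^{-N/a}\le1/d .
$$
\cq

\begin{Lemma}\label{gain}
On the event $G$, the true play satisfies, for all $n\ge1$,
$$
\sum_{t\le n}\big(x_tx'_t+64e'_t+2y_t\theta'\big)\ \ge\ n-48\,\frac nd-16N-36d .
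$$
\end{Lemma}

\dem Suppose that $\zeta<\infty$, and let $\ell$ be the index used for the guess. On $G$ we have $D^\ell_\zeta>\zeta/d$, hence $\theta'Y^{\ell,1}_\zeta>0$. So the guess is $\theta'$, and each stage $t>\zeta$ contributes at least $1$ to the sum.

We turn to the stages up to $n_*=\min\{n,\zeta\}$, on which the two plays agree. Let $F=\sum_{t\le n_*}e'_t$ and $\ell\le2d$. For $N\le t<\zeta$, the definitions of $\zeta$ and $G$ give $D^\ell_t\le3t/d$. The increments of $D^\ell$ are at most $1$, so in all cases
$$
D^\ell_{n_*}\le3n/d+N .
$$
The number of $t\in(\ell,n_*]$ with $(x'_{t-\ell},x'_t)=(1,-1)$ is at most $1+D^\ell_{n_*}+4F$, because an incorrect report changes at most two terms of $D^\ell$ from $1$ to $-1$. Along a residue class modulo $\ell$, the changes from $1$ to $-1$ and from $-1$ to $1$ alternate. So the total numbers of changes of the two kinds differ by at most $\ell$, and
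$$
\#\{t\in(\ell,n_*]\ :\ x'_{t-\ell}\ne x'_t\}\ \le\ K:=8F+6n/d+2N+4d .
$$
Two stages in consecutive cycles are less than $2d$ apart. Summing over the $j$ such that cycle $j+1$ ends by stage $n_*$, we get
$$
\sum_jd^2(1-\bar x_j\bar x_{j+1})=\sum_j\ \sum_{s\in{\rm cycle}\ j}\ \sum_{t\in{\rm cycle}\ j+1}(1-x'_sx'_t)\le4dK .
$$
For $x,x'\in[-1,1]$ one has $1-{\rm sgn}(x)x'\le2(1-xx')$, as one sees by separating the cases ${\rm sgn}(x)x'\ge0$ and ${\rm sgn}(x)x'<0$. Hence the sum of $1-x_tx'_t$ over cycle $j+1$ is at most $2d(1-\bar x_j\bar x_{j+1})$. The first cycle and the last incomplete one add at most $4d$. Thus
$$
\sum_{t\le n_*}(1-x_tx'_t)\le8K+4d=64F+48\,\frac nd+16N+36d .
$$
Since $y_t=0$ for $t\le n_*$, the lemma follows.
\cq

\subsection{Proof of Proposition \ref{key}}

Outside $G$, each term of the sum in Lemma \ref{gain} is at least $-3$. The expectation of this sum is therefore at least $n-52n/d-16N-36d$. The two remaining terms of (\ref{payoff}) are bounded by (\ref{own}) and by Lemma \ref{secret}. We obtain
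$$
J_n(\sigma,\tau)\ge1-\frac{52}d-\frac{16N+36d}n-64\Big(\frac kd+\frac kn+2^{1-k}\Big)-2n\,2^{-T_*}.
$$
As $1\le k\le d\le N\le2^{CR}$, this is (\ref{estim}).

The payoff $-g_t$ of Player 2 has the same form as $g_t$, with the roles exchanged and the sign of $x_tx'_t$ reversed. So the same proof applies to him, provided that he plays in each cycle the side opposite to the sign of the last average of his opponent.
\cq

\section{The independent case}

In this section $P=M\otimes M'$, and the initial law $\pi$ is arbitrary. For $\pi$ a product, the existence of the limit value is the theorem of Gensbittel and Renault \cite{GR}. What we add is a rate, which shows that Theorem \ref{undec}, like Theorem \ref{main}, is due to the correlation of the transitions.

\begin{thm}\label{indep}
If $P=M\otimes M'$, the game has a limit value $\V$, and
$$
|\V_n-\V|\le Cn^{-1/4},\qquad|\V_\lambda-\V|\le C\lambda^{1/4}.
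$$
For rational data one can compute such a constant $C$, and hence compute $\V$ to any prescribed accuracy.
\end{thm}

We compare the game with one made of independent blocks, in the spirit of Neyman's treatment of the one-sided case \cite{Ne}. We then run the martingale argument of \cite{MZ}, keeping track of the length of the blocks.

We may assume that $\pi$ is a product. Indeed, let us append to each state the initial state of its component, draw $(\omega_1,\omega'_1)$ uniformly, and multiply $g$ by $|\Omega||\Omega'|\pi(\omega_1,\omega'_1)$. This changes none of the payoffs $J_n(\sigma,\tau)$. From now on the two chains are independent.

\subsection{The restarted game}

Let $d_0$ be a common multiple of the periods of all recurrent states of the two chains, and let $L$ be a multiple of $d_0$. We divide the stages into blocks of length $L$. The constants below do not depend on $L$.

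Let $I$ be the set of recurrent classes of $M^{d_0}$, and fix a state $o_i$ in each class $i$. The {\it type} of Player 1 is the class of $\omega_{L+1}$, or a fixed class if this state is transient. We define a process $\tilde\omega$, equal to $\omega$ in the first block. In each later block it starts from $o_i$, where $i$ is the type. It then moves according to $M$, independently of $\omega$ until they meet, and together with $\omega$ for the rest of the block. We define independently, in the same way, a type $j\in J$ and a process $\tilde\omega'$ for Player 2.

The {\it restarted game} is the game with $(\tilde\omega,\tilde\omega')$ in place of $(\omega,\omega')$. We call $\tilde J_n$ its payoff. Given the types, its blocks after the first one are independent and identically distributed.

\begin{Lemma}\label{restart}
To any strategy $\tau$ in the original game corresponds a strategy $\tilde\tau$ in the restarted game, and to any $\tilde\sigma$ in the restarted game corresponds a strategy $\sigma$ in the original game, in such a way that
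$$
|J_n(\sigma,\tau)-\tilde J_n(\tilde\sigma,\tilde\tau)|\le C/L\qquad\forall n\ge1 .
$$
\end{Lemma}

\dem Given the joint past of $(\omega,\tilde\omega)$, the law of the next value of either process depends only on its own past. So a player who observes one of them can generate the other one stage by stage, with the correct joint law. Let $\sigma$ generate $\tilde\omega$ from $\omega$ and apply $\tilde\sigma$. Let $\tilde\tau$ generate $\omega'$ from $\tilde\omega'$ and apply $\tau$. The four processes and the actions then have the same joint law in the two games.

It remains to count the stages at which $\omega_t\ne\tilde\omega_t$. By Markov's inequality, $\omega_{L+1}$ is transient with probability at most $C/L$. Otherwise, at the start of each later block, $\omega$ and $\tilde\omega$ lie in one class, on which $M^{d_0}$ is irreducible and aperiodic. They meet after an expected time at most $C$. At most $n/L$ such blocks start by stage $n$, so the expected number of stages $t\le n$ with $\omega_t\ne\tilde\omega_t$ is at most $Cn/L$. The same holds for Player 2.
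\cq

\subsection{Non revealing strategies in one block}

Consider one block, the types being independent with laws $p\in\Delta(I)$ and $q\in\Delta(J)$. A block strategy of Player 1 is a family, indexed by $i\in I$, of mixed strategies for $L$ stages with the chain started at $o_i$. It is {\it non revealing} if, against every fixed sequence of actions of the opponent, the law of the sequence of his own actions does not depend on $i$. These conditions are linear, so they define a nonempty compact convex set. The same definition is used for Player 2.

Let $H(p,q)$ be the value of the average payoff over the block when both players are restricted to non revealing strategies. It exists by the minimax theorem and it is continuous.

\begin{Lemma}\label{nr}
Let Player 1 use a non revealing strategy which is optimal for $H(p,q)$, and let Player 2 use any block strategy. Let $q_t$ be the conditional law of $j$ given the actions played before stage $t$. Then the expected average payoff is at least
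$$
H(p,q)-\|g\|_\infty\sum_{t=1}^L\E\|q_{t+1}-q_t\|_1 .
$$
\end{Lemma}

\dem Let $y^j_t$ be the law of $v_t$ given the past actions and the type $j$, and let $\bar y_t=\sum_jq_t(j)y^j_t$. As the chains are independent, these functions of the past actions do not depend on the strategy of Player 1. Bayes' rule gives
\begin{equation}\label{bayes}
\E\Big[\sum_jq_t(j)\|y^j_t-\bar y_t\|_1\Big]=\E\|q_{t+1}-q_t\|_1 .
\end{equation}
We modify the strategy of Player 2. Type $j$ draws an action $v$ as before and accepts it with probability $\min\{1,\bar y_t(v)/y^j_t(v)\}$. At the first rejection he plays instead according to the normalized positive part of $\bar y_t-y^j_t$, and he follows $\bar y$ at all later stages. Types with $q(j)=0$ follow $\bar y$ from the start.

The acceptance probabilities depend only on the type and on the actions. So, as long as there has been no rejection, the proposed action still has conditional law $y^j_t$, and the action played has law $\bar y_t$. The modified strategy is therefore non revealing, and the payoff against it is at least $H(p,q)$. The two plays agree until the first rejection. By (\ref{bayes}), a rejection occurs with probability at most $\frac12\sum_t\E\|q_{t+1}-q_t\|_1$, and it changes the average payoff by at most $2\|g\|_\infty$.
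\cq

\subsection{Proof of Theorem \ref{indep}}

Let $W$ be associated with $H$ by Theorem \ref{thMZ}. Let $W_L=W(p_0,q_0)$, where $p_0$ and $q_0$ are the laws of the types. We fix a strategy $\tilde\tau$ in the restarted game and build a reply $\tilde\sigma$.

Player 1 plays a fixed action in the first block. At the start of each later block, let $p$ and $q$ be the conditional laws of the types, given the past actions and the outcomes of the lotteries that we now describe. Since $W={\rm Cav}_p\min\{H,W\}$, there is a random $\hat p\in\Delta(I)$, with finitely many values and with mean $p$, such that
\begin{equation}\label{split}
\E\big[\min\{H,W\}(\hat p,q)\big]=W(p,q).
\end{equation}
When his type is $i$, Player 1 draws $\hat p$ from this law weighted by $\hat p(i)/p(i)$, so that the conditional law of his type becomes $\hat p$. He then plays in the block a non revealing strategy which is optimal for $H(\hat p,q)$. At the end of the block the conditional law of his type is still $\hat p$.

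Given the past actions, the private variables of the two players are independent. Hence the conditional law $q_t$ of $j$ before stage $t$ is a martingale which the lotteries do not affect. Moreover, given $j$ and the past actions, the earlier observations of Player 2 act in the current block as a private randomization. So Lemma \ref{nr} applies conditionally in each block.

Let $\hat q$ be the conditional law of $j$ at the end of the block. Since $W$ is convex in $q$, we have, conditionally on the start of the block,
$$
\E[W(\hat p,\hat q)]\ge\E[W(\hat p,q)]\ge W(p,q).
$$
By induction, $\E[W(p,q)]\ge W_L$ at the start of every block after the first. Then $\E[H(\hat p,q)]\ge W_L$ by (\ref{split}). The increments of $(q_t)$ are orthogonal, so $\sum_{t\le n}\E\|q_{t+1}-q_t\|_1\le\sqrt{|J|\,n}$. We sum the bounds of Lemma \ref{nr} over the blocks, and estimate the first block and the last incomplete one trivially. This gives
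$$
n\tilde J_n(\tilde\sigma,\tilde\tau)\ge nW_L-L\|g\|_\infty\big(4+\sqrt{|J|\,n}\big)\qquad\forall n\ge1 .
$$
By Lemma \ref{restart}, to every $\tau$ Player 1 has a reply $\sigma$, independent of $n$, such that $J_n(\sigma,\tau)\ge W_L-C(1/L+L/\sqrt n)$. The symmetric statement holds for Player 2, with the same $W_L$. In view of (\ref{abel}) and of Jensen's inequality,
$$
|\V_n-W_L|\le C\Big(\frac1L+\frac L{\sqrt n}\Big),\qquad
|\V_\lambda-W_L|\le C\Big(\frac1L+L\sqrt\lambda\Big).
$$
As $L$ is arbitrarily large, $\V_n$ and $\V_\lambda$ have a common limit $\V$, and $|\V-W_L|\le C/L$. We get the rates by taking $L=d_0\lceil n^{1/4}\rceil$ and $L=d_0\lceil\lambda^{-1/4}\rceil$.

The constants depend explicitly on $\|g\|_\infty$, on the numbers of states, on $d_0$, and on expected absorption and meeting times. For rational data these times solve rational linear systems, and $\V_n$ is the value of a rational matrix game. This proves the last assertion.
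\cq

\section{Conclusion}

When each player watches his own Markov chain, the long-run behaviour of the game depends sharply on whether the two chains move independently. If they do, martingales of beliefs describe the game up to an explicit error. If they are correlated, however weakly, the task of keeping a secret can encode an arbitrary computation. The value may then oscillate forever, or converge to a limit which no algorithm can find.

We leave the following questions open.
\begin{itemize}
\item Our channels have a hidden memory $z_t$. Does the limit value exist if, given a fixed unknown parameter, the pairs of signals are independent and identically distributed over time?
\item The games of section 2 are large and rely on exact cancellations. How small can a counterexample be? Does the limit value exist for almost every transition matrix with a given support?
\item Can the exponent $1/4$ in Theorem \ref{indep} be raised to $1/2$, as for fixed states?
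\end{itemize}

\end{document}
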